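\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\Hy}{\mathbb H^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\sS}{\mathsf S}
\newcommand{\cI}{\mathcal I}
\newcommand{\Part}[2]{\par\smallskip\noindent{\bfseries Part #1:} #2.\par}

\title[The Strauss conjecture with the inverse-square potential]
{The Strauss conjecture with the inverse-square potential: non-radial data and sharp lifespan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\partial_t^2U-\Delta U+V|x|^{-2}U=|U|^p$ for small, compactly supported data without any symmetry. For all $n\ge2$ and $V\ge-(n-2)^2/4$, we prove that the critical power is the larger of the Strauss exponent and a Fujita type exponent. We find the exact order of the lifespan for every $p$ up to this power, including the borderline cases. For $V<0$ we find a second, larger threshold, from which on small data global existence fails again. When $n\le7$ or $V\le\frac{1-(n-2)^2}4$, the results cover every $p>1$.
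\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\partial_t^2U-\Delta U+Vr^{-2}U=|U|^p,\quad r=|x|,\ (t,x)\in\R_+\times\R^n,\\
U(0,x)=\eps U_0(x),\quad U_t(0,x)=\eps U_1(x),
\end{cases}
\end{equation}
with $n\ge2$, $p>1$ and $V\ge-(n-2)^2/4$. The data need not be radial. Our aim is to determine the lifespan $T_\eps$ for small $\eps>0$.

The case $V=0$ is the \emph{Strauss} conjecture. The critical power is the positive root $p_S$ of
\[
h_S:=(n-1)p^2-(n+1)p-2 .
\]
Global existence for $p_S<p\le p_{conf}:=\frac{n+3}{n-1}$ in all dimensions is due to Georgiev, Lindblad and Sogge \cite{GLS}, and Tataru \cite{Ta} gave another proof. For $p<p_S$ in high dimensions, the sharp lower bound of $T_\eps$ is due to Lai and Zhou \cite{LZ}. For $p=p_S$, Lindblad and Sogge \cite{LS} obtained it when $n\le8$ or the data are radial.

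A potential brings in further exponents. As in \cite{DFW}, put
\[
A:=2+\sqrt{(n-2)^2+4V},\qquad h_F:=\frac{n+A-2}2(p-1)-2,\qquad p_d:=\frac2{A-1}.
\]
Let $p_F$ be the root of $h_F$, a \emph{Fujita} type exponent, and let $p_c:=\max(p_S,p_F)$. Note that $p_c<p_{conf}$. Dai, Kubo and Sobajima \cite{DKS} proved blow-up for $p\le p_c$, with upper bounds of the lifespan.

On the side of existence, Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST} treated a range of $p\ge p_{conf}$ and $A>2$. The results below $p_{conf}$ that we know of are all radial. After the work of Miao, Zhang and Zheng \cite{MZZ}, Dai, Fang and Wang \cite{DFW} proved global existence for $p>p_c$, and lower bounds of $T_\eps$ for $p\le p_c$, in the two ranges
\[
2\le A\le3,\quad \tfrac{n+1}{n-1}<p<\tfrac{n+1}{(n-A)_+};\qquad\qquad A\ge3,\quad 1<p<p_{conf}.
\]
Their bounds match those of \cite{DKS} unless $p=p_d$. They asked for the correct bounds at $p=p_d$, and for a theory of non-radial data. For recent work on the neighbouring problems with critical damping or short range potentials, see \cite{AMW,ITW}.

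We now state our results. Let $L$ be the Friedrichs extension of $-\Delta+Vr^{-2}$ on $C_0^\infty(\R^n\setminus\{0\})$, and put $w:=r^{\frac{A-n}2}$. We always assume
\begin{equation}\label{data}
(U_0,U_1)\in\mathcal E:=D(L^{1/2})\times L^2(\R^n),\qquad U_0=U_1=0\ \text{ for } r>1 .
\end{equation}
For $n\ge3$ and $A>2$ we have $\mathcal E=H^1\times L^2$. We use the weak formulation of \cite{DFW}.

\begin{definition}
A weak solution of \eqref{eq} on $[0,T)$ is a function $U$ vanishing for $r>t+1$, with $w(|U|^p+r^{-1}|U|)\in L^1_{loc}([0,T)\times\R^n)$, such that
\begin{equation}\label{weak}
\begin{split}
&\eps\int(U_1\Phi-U_0\partial_t\Phi)|_{t=0}\,dx+\int_0^T\!\!\int|U|^p\Phi\,dxdt\\
&\qquad=\int_0^T\!\!\int U(\partial_t^2-\Delta+Vr^{-2})\Phi\,dxdt
\end{split}
\end{equation}
whenever $\Phi=w\phi$ and $\phi\in C_0^\infty((-\infty,T)\times\R^n)$. The lifespan $T_\eps\in[0,\infty]$ is the supremum of the $T$ for which a weak solution exists.
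\end{definition}

For $c>0$ we define $T_*=T_*(\eps;c)$ as follows. If $p>p_c$, then $T_*=\infty$. If $p<p_c$, then
\begin{equation}\label{sub}
T_*=\begin{cases}
c\,\eps^{\frac{p-1}{h_F}},&p<p_d;\\
c\,\eps^{\frac{p-1}{h_F}}|\ln\eps|^{\frac{p-1}{ph_F}},&p=p_d;\\
c\,\eps^{\frac{2p(p-1)}{h_S}},&p>p_d.
\end{cases}
\end{equation}
If $p=p_c$, then
\begin{equation}\label{crit}
T_*=\begin{cases}
\exp(c\,\eps^{1-p}),&p<p_d;\\
\exp(c\,\eps^{\frac{1-p}2}),&p=p_d;\\
\exp(c\,\eps^{p(1-p)}),&p>p_d.
\end{cases}
\end{equation}

\begin{theorem}\label{T1}
Let $n\ge2$, $A\ge2$, $1<p<p_{conf}$, and assume \eqref{data}. There are $c,C,\eps_0>0$ such that the following holds for $0<\eps<\eps_0$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq} has a weak solution $U\in L^{p+1}_{loc}$ on $[0,T_*(\eps;c))$. In particular, it has a global solution if $p>p_c$.
\item[(ii)] If $p\le p_c$ and $\int wU_1\,dx>0$, then $T_\eps\le T_*(\eps;C)$.
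\end{enumerate}
\end{theorem}

For large powers the relevant exponent is
\[
p_*:=1+\frac4{n-A}\quad\text{if }A<n,\qquad p_*:=\infty\quad\text{if }A\ge n.
\]
It is also the threshold for the stationary problem, by Brezis, Dupaigne and Tesei \cite{BDT}.

\begin{theorem}\label{T2}
Let $n\ge2$, $A\ge2$, and assume \eqref{data}.
\begin{enumerate}
\item[(i)] Let $p_{conf}\le p<p_*$ and $U_0,U_1\in C_0^\infty(\R^n\setminus\{0\})$. Suppose that $p$ is an even integer, or that
\begin{equation}\label{smooth}
\frac{n-1}2-\frac2{p-1}<\lfloor p\rfloor .
\end{equation}
Then \eqref{eq} has a global weak solution for all small $\eps$.
\item[(ii)] Let $p\ge p_*$, and let $U_0,U_1\ge0$ be not both zero. Then, for every $\eps>0$, we have $T_\eps\le\operatorname{dist}(0,\operatorname{supp}(U_0,U_1))$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{T1} removes the radial symmetry and the condition $p>\frac{n+1}{n-1}$ from \cite{DFW}, and it settles the case $p=p_d$. For $p=p_d<p_c$, the logarithmic factor in \cite{DFW} is $|\ln\eps|^{1/h_F}$, and there is none in \cite{DKS}. The true order lies strictly between the two. For $n=p=2$ and $V=0$ it is the order found by Lindblad \cite{Li}. For $p=p_d=p_c$, for example $(n,V,p)=(4,-1,2)$, the previous upper bound was $\exp(C\eps^{1-p})$. As far as we know, the lower bound at $p=p_S$ is new even for $V=0$ when $n\ge9$.
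\end{remark}

\begin{remark}
For $p<p_*$, condition \eqref{smooth} is automatic if $n\le7$ or $A\le3$. In these cases, small data global existence in the class $C_0^\infty(\{0<r<1\})$ holds \emph{if and only if} $p_c<p<p_*$. For $n\ge8$ and $A>3$, \eqref{smooth} holds at least when $p<1+\frac4{n-3}$. The condition comes from the limited smoothness of $|U|^p$, and we do not treat the powers that it excludes. Note also that \cite{DFW} allows some radial data which do not satisfy \eqref{data}.
\end{remark}

The existence proof rests on a comparison with the free equation. We regard the kernel of Cheeger and Taylor \cite{CT} as an operator on the sphere. Its difference from the free kernel gains an angular derivative, and therefore obeys a scalar bound like that of a radial kernel. For the free part we pass to hyperbolic space, following Tataru \cite{Ta}, but we localize both $t-r$ and $t+r$ dyadically and allow exponents that are not dual. The two norms of the iteration are dyadic analogues of those in \cite{LS} and \cite{DFW}. Theorem \ref{T1}(ii) uses the test function method of Ikeda and Sobajima \cite{IS} and of \cite{DKS}. For $p\ne p_d$ it is the result of \cite{DKS}, which we reprove for weak solutions. For $p=p_d$ we add a logarithmic test function.

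Section \ref{S2} contains the linear preparations. Theorems \ref{T1}(i) and \ref{T2}(i) are proved in Sections \ref{S3} and \ref{S4}, and the upper bounds in Section \ref{S5}. Implicit constants may depend on $n,V,p$ and the data, but not on $\eps$ or on dyadic indices.

\section{Some preparations}\label{S2}

We write $x=r\omega$ and
\[
d:=n-1,\qquad m:=\frac{A-1}2\ge\frac12,\qquad \kappa:=\frac{d(p-1)}2-1,\qquad q:=\frac{2(n+1)}{n-1}.
\]
Then $p_d=1/m$, and
\begin{equation}\label{alg}
h_F=\kappa-1+(p-1)m,\qquad \tfrac12h_S=p\kappa-1=ph_F-(p-1)(pm-1).
\end{equation}
Hence $p-p_c$ has the sign of $h_F$ if $p\le p_d$, and the sign of $h_S$ if $p\ge p_d$.

\subsection{The formula of solution}
Let $\mathcal F$ be the span of the functions $f(t,r)Y(\omega)$, where $f\in C_0^\infty(\R\times(0,\infty))$ and $Y$ is a spherical harmonic. For $F\in\mathcal F$ put
\[
EF(t):=\int_{-\infty}^t\frac{\sin((t-t')\sqrt L)}{\sqrt L}F(t')\,dt'.
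\]
Let $\Pi_k$ be the projection onto the harmonics of degree $k$. Put $\nu_k^0:=k+\frac{n-2}2$ and $\nu_k:=\sqrt{(\nu_k^0)^2+V}$, so that $\nu_0+\frac12=m$. The formula of Cheeger and Taylor (\cite{CT}, \cite[Chapter 8]{Tay}) reads
\begin{equation}\label{kernel}
EF(t,r\,\cdot)=\iint_{t'<t}(rr')^{-\frac d2}\,\cI(\mu)F(t',r'\cdot)\,r'^d\,dr'dt',\quad \mu=\frac{r^2+r'^2-(t-t')^2}{2rr'}.
\end{equation}
Here $\cI(\mu)=\sum_kI(\mu;\nu_k)\Pi_k$, with $I(\mu;\nu)=0$ for $\mu>1$, and
\begin{align}
I(\cos\theta;\nu)&=\frac1\pi\int_0^\theta\frac{\cos(\nu s)}{\sqrt{2\cos s-2\cos\theta}}\,ds,&&0<\theta<\pi,\label{I1}\\
I(-\cosh\eta;\nu)&=\frac1\pi\int_\eta^\infty\frac{\cos(\pi\nu)e^{-\nu s}}{\sqrt{2\cosh s-2\cosh\eta}}\,ds,&&\eta>0.\label{I2}
\end{align}
In particular, the kernel vanishes for $t-t'<|r-r'|$. We write $E_0$ and $\cI_0$ for $E$ and $\cI$ when $V=0$.

\subsection{Wave kernels on the sphere and on hyperbolic space}
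Let $M$ be $\Hy$ or $\Sp$, with dimension $l$ and distance $\varrho$. Put $\sS(s)=\sin(sD)/D$, where $D^2=-\Delta_M-\frac{(l-1)^2}4\ge0$ on $\Hy$, and $D^2=-\Delta_M+\frac{(l-1)^2}4$ on $\Sp$. These are the conformal wave propagators. The kernel of $\sS(s)$ is a constant multiple of
\[
\chi_+^{\frac{1-l}2}(\cosh s-\cosh\varrho)\quad(s>0),\qquad
\chi_+^{\frac{1-l}2}(\cos\varrho-\cos s)\quad(0<s<\pi),
\]
respectively, where $\chi_+^z(y)=y_+^z/\Gamma(z+1)$; see \cite[Chapter 8]{Tay}. On $\Hy$ let $g(s)=\sinh s$ and $s_*=\min(1,s)$. On $\Sp$ let $g(s)=s_*=\sin s$.

Fix $s$ in the above range, and an even $\varphi\in C_0^\infty((-1,1))$ with integral one. With $\alpha_i=2^{-i-1}s_*$ we write $\sS(s)=\sum_{i\ge0}\sS_i$, where
\[
\sS_0=\hat\varphi(\alpha_0D)\sS(s),\qquad \sS_i=\big(\hat\varphi(\alpha_iD)-\hat\varphi(\alpha_{i-1}D)\big)\sS(s).
\]

\begin{lemma}\label{L:dec}
The kernel of $\sS_i$ vanishes for $\varrho>s+1$ and is $O\big((\alpha_ig(s))^{\frac{1-l}2}\big)$. For $i\ge1$ we have $\|\sS_i\|_{L^2\to L^2}\ls\alpha_i$.
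\end{lemma}

\begin{proof}
The $L^2$ bound follows from the spectral theorem. For $\alpha\le s_*/2$ we have
\[
\hat\varphi(\alpha D)\sS(s)=\int\alpha^{-1}\varphi\Big(\frac{s-s'}\alpha\Big)\sS(s')\,ds',
\]
which gives the support. In this integral $g(s')\approx g(s)$. Substitute $y=\cosh s'$ or $y=-\cos s'$, and put $h=\alpha g(s)$. The kernel becomes $\langle\chi_+^{(1-l)/2}(\cdot-y_0),f\rangle$, where $f$ is supported in an interval of length $O(h)$ and $|f^{(j)}|\ls h^{-1-j}$. After $\lfloor\frac{l-1}2\rfloor$ integrations by parts the distribution is $\chi_+^0$ or $\chi_+^{-1/2}$. Both are locally integrable, and we obtain the bound $h^{(1-l)/2}$.
\end{proof}

\subsection{Comparison with the free kernel}
In this subsection $\|\cdot\|$ is the operator norm from $L^{q'}(\Sp)$ to $L^q(\Sp)$. It controls the norm from $L^b(\Sp)$ to $L^a(\Sp)$ for all $b\ge q'$ and $a\le q$.

\begin{lemma}\label{L:cmp}
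We have $\|\cI(\mu)\|\ls|\mu|^{-m}$ for $\mu\le-2$. For $\frac1q\le\gamma\le\frac12$ we have
\begin{equation}\label{cmp}
\|\cI(\mu)-\cI_0(\mu)\|\ls|1+\mu|^{-\gamma},\qquad \mu<1 .
\end{equation}
\end{lemma}

\begin{proof}
The embedding $H^{2/q}(\Sp)\subset L^q(\Sp)$ and its dual give
\begin{equation}\label{sob}
\Big\|\sum_kc_k\Pi_k\Big\|\ls\sup_k(1+k)^{\frac4q}|c_k|.
\end{equation}
We shall use that $\frac4q<1+\frac2q<2$.

\Part{1}{$\mu\le-2$}
Here $\eta>1$ in \eqref{I2}. For $s\ge1$, \eqref{sob} gives $\|\sum_k\cos(\pi\nu_k)e^{-s\nu_k}\Pi_k\|\ls e^{-s\nu_0}$. Hence $\|\cI(\mu)\|\ls e^{-m\eta}\approx|\mu|^{-m}$. In the same way $\|\cI_0(\mu)\|\ls|\mu|^{-d/2}$, and \eqref{cmp} follows. In the other two parts it suffices to take $\gamma=1/q$.

\Part{2}{$-2<\mu<-1$}
Since $\nu_k-\nu_k^0=O((1+k)^{-1})$, for $0<s\le1$ we have
\[
|\cos(\pi\nu_k)e^{-s\nu_k}-\cos(\pi\nu^0_k)e^{-s\nu^0_k}|\ls(1+k)^{-1}e^{-sk}.
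\]
By \eqref{sob} this multiplier has norm $O(s^{-2/q})$. For $s\ge1$ its norm is $O(1)$. Therefore
\begin{equation}\label{eta}
\|\cI(\mu)-\cI_0(\mu)\|\ls1+\int_\eta^\infty\frac{s^{-2/q}}{\sqrt{s^2-\eta^2}}\,ds\ls\eta^{-\frac2q}\approx|1+\mu|^{-\frac1q}.
\end{equation}

\Part{3}{$-1<\mu<1$}
On the sphere $D=\sum_k\nu_k^0\Pi_k$. Interpolation between the two bounds of Lemma \ref{L:dec} gives $\|\sS_i\|\ls\alpha_i^{\frac1{n+1}}s_*^{-\frac{n-2}{n+1}}$ for $i\ge1$, and \eqref{sob} gives $\|\sS_0\|\ls s_*^{-2/q}$. Since $\frac2q=\frac{n-1}{n+1}$, we obtain $\|\sS(s)\|\ls(\sin s)^{-2/q}$.

For $k\ge1$ we have $\nu_k=\nu_k^0+\frac V{2\nu_k^0}+O(k^{-3})$. Thus, uniformly in $k\ge0$ and $0<s<\pi$,
\[
\cos(s\nu_k)-\cos(s\nu_k^0)=-\frac{Vs}2\,\frac{\sin(s\nu_k^0)}{\nu_k^0}+O((1+k)^{-2}).
\]
By \eqref{sob} this multiplier has norm $\ls1+s\|\sS(s)\|\ls(\pi-s)^{-2/q}$. We insert this in \eqref{I1}. For $\theta\le\pi/2$ the result is bounded. For $\theta>\pi/2$ we put $\eta=\pi-\theta$ and replace $s$ by $\pi-s$, which gives \eqref{eta} again.
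\end{proof}

\subsection{Strichartz estimates and weak solutions}
Put $\delta(a):=(n+1)(\frac1a-\frac1q)$, so that $\delta(2)=1$ and $\delta(q)=0$.

\begin{lemma}\label{L:str}
Let $2<a,\tilde a\le q$, with $a=\tilde a=q$ if $n=2$. Then
\[
\|r^{-\delta(a)}EF\|_{L^a(\R^{1+n})}\ls\|r^{\delta(\tilde a)}F\|_{L^{\tilde a'}(\R^{1+n})}.
\]
\end{lemma}

\begin{proof}
The bound $\|r^{-\delta(a)}e^{it\sqrt{-\Delta}}f\|_{L^a}\ls\|f\|_{\dot H^{1/2}}$ is Strichartz's estimate \cite{St} when $a=q$. When $a=2$ and $n\ge3$ it is the generalized Morawetz estimate; see \cite{BPST}. The other cases follow by interpolation. Duality and the Christ--Kiselev lemma \cite{CK} then prove the lemma for $E_0$.

For $E-E_0$, put $\frac1\lambda=\frac1a+\frac1{\tilde a}$ and choose $\gamma$ with $\max(\frac1a,\frac1{\tilde a})<\gamma<\min(\frac12,\frac1\lambda)$. By \eqref{kernel} and \eqref{cmp}, it suffices that the kernel
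\[
r^{\gamma-\frac1a}\,r'^{\,\gamma-\frac1{\tilde a}}\,\big|(r+r')^2-(t-t')^2\big|^{-\gamma}
\]
maps $L^{\tilde a'}$ to $L^a$ for the measure $dt\,dr/r$. Since $\gamma<\frac1\lambda<2\gamma$, its $L^\lambda$ norm in $t$ equals
\[
C\Big(\frac r{r+r'}\Big)^{\gamma-\frac1a}\Big(\frac{r'}{r+r'}\Big)^{\gamma-\frac1{\tilde a}}.
\]
This function of $r/r'$ lies in $L^\lambda(dr/r)$. Young's inequality in $t$, and then in $\ln r$, completes the proof.
\end{proof}

Fix $a$ as in the lemma, and put
\[
X:=L^q\cap r^{\delta(a)}L^a,\qquad X':=L^{q'}+r^{-\delta(a)}L^{a'}.
\]
Then $E$ extends to a bounded map $X'\to X$. For $(f,g)\in\mathcal E$ supported in a fixed ball, and $t\in\R$, let
\[
W[f,g,F]:=\cos(t\sqrt L)f+\frac{\sin(t\sqrt L)}{\sqrt L}g+\int_0^t\frac{\sin((t-t')\sqrt L)}{\sqrt L}F(t')\,dt'.
\]
Let $\zeta(t)$ be smooth, equal to $0$ for $t\le-1$ and to $1$ for $t\ge0$. For $W^0=W[f,g,0]$ we have
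\begin{equation}\label{F0}
\zeta W^0=EF^0,\qquad F^0:=\zeta''W^0+2\zeta'\partial_tW^0,
\end{equation}
and $F^0$ is a compactly supported $L^2$ function. Together with time reversal, this gives
\begin{equation}\label{str}
\|W[f,g,F]\|_X\ls\|(f,g)\|_{\mathcal E}+\|F\|_{X'}.
\end{equation}

Finally, $W=W[\eps U_0,\eps U_1,F]$ satisfies \eqref{weak} with $F$ in place of $|U|^p$. To see this, suppose first that $F\in\mathcal F$ and that the data are finite sums of the same type. The Hankel transform preserves even Schwartz functions. Hence $\tilde W=W/w$ is a finite sum of terms $r^{\nu_k-\nu_0}f_k(t,r)Y_k(\omega)$, with $f_k$ smooth and even in $r$. The boundary term $r^{A-1}\int(\tilde W\partial_r\phi-\phi\,\partial_r\tilde W)\,d\omega$ in Green's formula therefore tends to $0$ with $r$, and the identity holds. The general case follows from \eqref{str} by density. Indeed, $\Phi=O(r^{1-n/2})$ belongs to $X$, and $(\partial_t^2-\Delta+Vr^{-2})\Phi=O(r^{-n/2})$ belongs to $L^{q'}$.

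\section{Long-time existence for $1<p<p_{conf}$}\label{S3}

\subsection{Estimate for linear solution}
Put $u=t-r$ and $v=t+r$. For $0\le j\le k$ let
\[
D_{jk}:=\{(t,x):2^j\le u<2^{j+1},\ 2^k\le v<2^{k+1}\},\qquad |D_{jk}|\approx2^{j+nk}.
\]
We write $\bar L^a(D)$ for $L^a(D)$ with the measure normalized to total mass one.

\begin{lemma}\label{L:dy}
Let $q'<b\le2\le a<q$ and $\ell:=\frac d2(\frac1b-\frac1a)$. Put $\Lambda(i)=2^{mi}$ for $i\le0$, and $\Lambda(i)=2^{\ell i}$ for $i\ge0$. Let $F$ be supported in $D_{j'k'}$. Then $EF=0$ on $D_{jk}$ unless $j'\le j$ and $k'\le k$, and
\begin{equation}\label{dy}
2^{\frac{kd}2}\|EF\|_{\bar L^a(D_{jk})}\ls2^{j'+k'(1+\frac d2)}\Lambda(k'-j)\|F\|_{\bar L^b(D_{j'k'})}.
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $F\in\mathcal F$. The kernel \eqref{kernel} is supported where $u'\le u$ and $v'\le v$, which proves the first claim.

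\Part{1}{Estimate of $E$ for $k'\le j-4$, and of $E-E_0$ for $k'\ge j-3$}
Put $\tilde r=2^{-k}r\le1$ and $\tilde r'=2^{-k'}r'\le1$. We use the identity
\[
1+\mu=\frac{(v'-u)(v-u')}{2rr'}.
\]
If $k'\le j-4$, it gives $\mu\le-2$ and $|\mu|^{-1}\ls2^{k'-j}\tilde r\tilde r'$. If $k'\ge j+4$, it gives $|1+\mu|^{-1}\ls\tilde r\tilde r'$. If $|k'-j|\le3$, then $2^{-k}(v-u')\gtrsim2^{-j}|v'-u|$. This follows from $v-u'\ge|v'-u|$ when $k\le j+2$, and from $u'\le v/4$ when $k\ge j+3$.

We apply Lemma \ref{L:cmp} with $\gamma=\frac1q$, and note that $\frac d2-\frac1q=\frac nq$. The norm of the operator-valued kernel is at most $C2^{-(k+k')d/2}(\tilde r\tilde r')^{-n/q}J$, where
\[
J=\begin{cases}
2^{m(k'-j)},&k'\le j-4;\\
|2^{-j}(u-v')|^{-2/q},&|k'-j|\le3;\\
1,&k'\ge j+4.
\end{cases}
\]
With $\tilde u=2^{-j}u$ and $\tilde v=2^{-k}v$, the normalized measure on $D_{jk}$ is comparable to $\tilde r^d\,d\tilde u\,d\tilde v\,d\omega$. The same holds on $D_{j'k'}$. Since $a,b'<q$, we have
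\[
\sup_{\tilde u}\int\tilde r^{\,d-\frac{na}q}d\tilde v\ls1,\qquad \sup_{\tilde v'}\int\tilde r'^{\,d-\frac{nb'}q}d\tilde u'\ls1 .
\]
For the second bound, note that $\tilde r'\approx1$ unless $j'\ge k'-1$. We apply H\"older's inequality in $\tilde u'$ and integrate in $\tilde v$. What remains is the kernel $J$ in the variables $\tilde u,\tilde v'\in[1,2]$. Since $\frac2q<\frac1a+\frac1{b'}$, Young's inequality shows that it maps $L^b$ to $L^a$ with norm $\ls\Lambda(k'-j)$. Multiplying by $|D_{j'k'}|$, we obtain \eqref{dy} for these operators.

\Part{2}{Estimate of $E_0$ for $k'\ge j-3$}
Write $(t,x)=e^\tau(\cosh\rho,\omega\sinh\rho)$, so that $u=e^{\tau-\rho}$ and $v=e^{\tau+\rho}$. We regard $(\rho,\omega)$ as polar coordinates on $\Hy$. Since $\Box(e^{-d\tau/2}f)=e^{-(2+d/2)\tau}(\partial_\tau^2+D^2)f$, we have
\begin{equation}\label{hyp}
E_0F(\tau)=e^{-\frac{d\tau}2}\int_{-\infty}^\tau\sS(\tau-\tau')\,e^{(2+\frac d2)\tau'}F(\tau')\,d\tau'.
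\end{equation}
Define $\tau_0,\rho_0$ by $e^{2\tau_0}=2^{k+j}$ and $e^{2\rho_0}=2^{k-j}$. Then $D_{jk}$ is a subset, of comparable measure, of $\{|\tau-\tau_0|\le1\}\times\mathcal A$. Here $\mathcal A=\{|\rho-\rho_0|\le1\}\subset\Hy$ has volume $\approx e^{d\rho_0}$. Define $\tau_0',\rho_0',\mathcal A'$ in the same way, and put
\[
Q=e^{\frac d2(\rho_0'-\rho_0)},\qquad \vartheta=2^{\frac{j-k'}2}\ls1 .
\]
Only those $s=\tau-\tau'>0$ with $e^{s-\rho_0-\rho_0'}\approx\vartheta^2$ occur.

The hyperbolic law of cosines gives $\cosh\varrho\ge\frac14\cosh(\rho+\rho')|\omega-\omega'|^2$. By Lemma \ref{L:dec}, the kernel of $\sS_i$ on $\mathcal A\times\mathcal A'$ is therefore supported in $|\omega-\omega'|\ls\vartheta$, and it is $O((\alpha_is_*e^s)^{-d/2})$. Note that $e^{-ds/2}|\mathcal A'|\vartheta^d\approx Q$. For $1\le b_1\le a_1\le\infty$, Young's inequality on the sphere now gives
\begin{equation}\label{schur}
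\|\sS_i\|_{\bar L^{b_1}(\mathcal A')\to\bar L^{a_1}(\mathcal A)}\ls Q\,(\alpha_is_*)^{-\frac d2}\,\vartheta^{-d(\frac1{b_1}-\frac1{a_1})}.
\end{equation}
We also have $\|\sS_i\|_{\bar L^2(\mathcal A')\to\bar L^2(\mathcal A)}\ls Q\alpha_i$ for $i\ge1$. If $s\le1$, this holds for $i=0$ too, since $\|\sS(s)\|_{L^2\to L^2}\le s$.

Because $\frac12-\frac1q=\frac1{n+1}$, there are $0<\theta<\frac2{n+1}$ and $1\le b_1\le2\le a_1\le\infty$ with $(\frac1b,\frac1a)=(1-\theta)(\frac12,\frac12)+\theta(\frac1{b_1},\frac1{a_1})$. Interpolation gives
\[
\|\sS_i\|_{\bar L^b(\mathcal A')\to\bar L^a(\mathcal A)}\ls Q\,\vartheta^{-2\ell}\,\alpha_i^{1-\frac{(n+1)\theta}2}s_*^{-\frac{d\theta}2}.
\]
In the remaining case $i=0$, $s>1$, this is just \eqref{schur} for the pair $(b,a)$. Summing over $i$, we find
\[
\|\sS(s)\|_{\bar L^b(\mathcal A')\to\bar L^a(\mathcal A)}\ls Q\,2^{\ell(k'-j)}s_*^{-\frac2q}.
\]
We insert this in \eqref{hyp} and use Young's inequality in $\tau$, as in Part 1. Since
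\[
e^{-\frac d2\tau_0}e^{(2+\frac d2)\tau_0'}Q=2^{-\frac{kd}2}\,2^{j'+k'(1+\frac d2)},
\]
this proves \eqref{dy} for $E_0$.
\end{proof}

\subsection{Long-time existence}
We now prove Theorem \ref{T1}(i). We use Lemma \ref{L:dy} with $b=a/p$, so that $\ell=(\kappa+1)/a$. If $p\ne p_S$ we take $a=p+1$, which is admissible since $p<p_{conf}$. In this case
\[
\ell-\kappa=1-p\ell=\frac{1-p\kappa}{p+1}.
\]
If $p=p_S$ we take $a$ slightly larger than $p+1$. Thus
\begin{equation}\label{ell}
\ell<\kappa\quad\text{if }p\ge p_S,\qquad\qquad \kappa<\ell<\tfrac1p\quad\text{if }p<p_S .
\end{equation}

Shift time so that the data are given at $t=4$. The function $F^0$ which \eqref{F0} associates with $(U_0,U_1)$ is then supported in the sets $D_{jk}$ with $k\le2$. For $3\le K\le\infty$ let $\Omega=\{t\ge4,\ u\ge3,\ v<2^{K+1}\}$. For $U$ supported in $\Omega$, put
\[
\mathcal NU:=1_\Omega\,E(\eps F^0+|U|^p),\qquad [U]_j:=\sup_{j\le k\le K}2^{\frac{kd}2}\|U\|_{\bar L^a(D_{jk})}.
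\]
By Section \ref{S2} and finite speed of propagation, a fixed point of $\mathcal N$ in $L^a_{loc}$ is a weak solution for $4\le t<2^K$. Lemma \ref{L:dy} and H\"older's inequality give $[\mathcal N0]_j\ls\eps2^{-mj}$ and
\begin{equation}\label{rec}
[\mathcal NU-\mathcal N\tilde U]_j\ls\sum_{k=0}^K2^{-\kappa k}\Lambda(k-j)\sum_{i\le\min(j,k)}2^i\big([U]_i+[\tilde U]_i\big)^{p-1}[U-\tilde U]_i .
\end{equation}
In each part below we choose a complete norm for which
\[
\|\mathcal N0\|\ls\eps\Psi,\qquad \|\mathcal NU-\mathcal N\tilde U\|\ls\Theta\,(\|U\|+\|\tilde U\|)^{p-1}\|U-\tilde U\|,
\]
uniformly in $K$. The contraction principle then gives a fixed point, provided that
\begin{equation}\label{small}
(\eps\Psi)^{p-1}\Theta\le c_0
\end{equation}
for a small constant $c_0$. We write $B_k:=\sum_{i=0}^k2^{i(1-pm)}$.

\Part{1}{$p>p_d$, or $p=p_d<p_c$}
Take $\|U\|=(\sum_{j\le K}2^j[U]_j^p)^{1/p}$. By \eqref{rec} and H\"older's inequality in $i$, we may take
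\[
\Psi^p=B_K,\qquad \Theta^p=\sum_{j\le K}2^j\gamma_j^p,\qquad \gamma_j:=\sum_{k=0}^K2^{-\kappa k}\Lambda(k-j).
\]
If $p>p_S$, then $\gamma_j\ls(1+j)2^{-j\min(m,\kappa)}$ by \eqref{ell}, and $\min(m,\kappa)>1/p$. So $\Psi,\Theta\ls1$, and we may take $K=\infty$.

If $p\le p_S$, then $\kappa\le1/p\le m$, and at least one inequality is strict. Hence $\gamma_j\ls2^{-\kappa j}2^{(\ell-\kappa)_+(K-j)}$, and \eqref{ell} gives
\[
\Theta^p\ls K\quad\text{if }p=p_S,\qquad\qquad \Theta^p\ls2^{K(1-p\kappa)}=2^{-Kh_S/2}\quad\text{if }p<p_S .
\]
For $p>p_d$ we have $B_K\ls1$, and \eqref{small} yields the last lines of \eqref{sub} and \eqref{crit}. For $p=p_d$ we have $B_K=K+1$ and $h_S/2=ph_F$. Then \eqref{small} holds when $(\eps^pK)^{p-1}2^{-Kph_F}$ is small, which yields the middle line of \eqref{sub}.

\Part{2}{$p<p_d$, or $p=p_d\ge p_c$}
Take $\|U\|=\sup_{j\le K}2^{mj}[U]_j$. Then $\Psi=1$ and
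\[
\Theta=\sup_{j\le K}\sum_{k=0}^K2^{mj-\kappa k}\Lambda(k-j)B_{\min(j,k)}.
\]
For $k\le j$ the summand equals $2^{(m-\kappa)k}B_k$. If $\ell<\kappa$, the summands decrease geometrically for $k\ge j$. Otherwise \eqref{ell} gives $\ell-m<\frac1p-m\le1-pm$. Since $2^{(k-j)(1-pm)}B_j\le B_k$, the summands with $k>j$ are then also at most $2^{(m-\kappa)k}B_k$. In both cases, by \eqref{alg},
\[
\Theta\ls\sum_{k\le K}2^{(m-\kappa)k}B_k\ls
\begin{cases}
\sum_{k\le K}2^{-kh_F},&p<p_d;\\
\sum_{k\le K}(1+k)2^{-kh_F},&p=p_d.
\end{cases}
\]
If $h_F>0$, then $\Theta\ls1$ and we take $K=\infty$. If $p<p_d$, then $\Theta\ls2^{-Kh_F}$ for $h_F<0$, and $\Theta\ls K$ for $h_F=0$. If $p=p_d$ and $h_F=0$, then $\Theta\ls K^2$. Now \eqref{small} yields the remaining lines of \eqref{sub} and \eqref{crit}. This proves Theorem \ref{T1}(i).

\section{Global existence for $p_{conf}\le p<p_*$}\label{S4}

In this section we prove Theorem \ref{T2}(i), working on all of $\R^{1+n}$. We differentiate only in time, since $\partial_t$ commutes with $L$, and recover integrability from an elliptic estimate.

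Fix an integer $N\ge1$ with $N>\frac d2-\frac2{p-1}$, and with $N\le p$ unless $p$ is an even integer. Put $\sigma=\frac12(n-A)_+$ and $\beta_0=\max(\sigma,\frac d2-N)$. Then $\beta_0\le\frac{n-2}2$ and $(p-1)\beta_0<2$, so $p\beta_0+\sigma<n$. We can therefore fix $\beta$ with
\begin{equation}\label{beta}
\beta>\beta_0,\qquad (p-1)\beta<2,\qquad p\beta+\sigma<n .
\end{equation}
Put $z=\frac{n+1}\beta$ and $z_0=\frac{(n+1)(p-1)}2$. Since $p\ge p_{conf}$, we have $q\le z_0<z$ and $z/p\ge q'$.

For $n\ge3$ we define $X$ with the exponent $a\in(2,q)$ given by $2\delta(a)=(p-1)\beta$, and we put $Z:=L^z+r^{-\beta}L^\infty$. For $n=2$, where $\sigma=0$, we put $X=L^q$ and $Z=L^z$.

\subsection{Estimates for the nonlinear term and the linear solution}

\begin{lemma}\label{L:prod}
We have $\big\||G|^{p-1}W\big\|_{X'}\ls(\|G\|_{L^q}+\|G\|_Z)^{p-1}\|W\|_X$.
\end{lemma}

\begin{proof}
Assume $\|G\|_{L^q}+\|G\|_Z<1$. Let $\Omega=\{r<1,\ r^\beta|G|\le2\}$ if $n\ge3$, and $\Omega=\emptyset$ if $n=2$. Outside $\Omega$ we have $|G|\le2\max(1,f)$ for some $f$ with $\|f\|_{L^z}\le1$. Hence $\|G\|_{L^{z_0}(\Omega^c)}\ls1$, and $\||G|^{p-1}W\|_{L^{q'}(\Omega^c)}\ls\|W\|_{L^q}$.

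On $\Omega$ the function $r^\beta|G|$ is bounded in $L^q\cap L^\infty$. Let $\frac1\lambda=\frac1{a'}-\frac1a$, so that $(p-1)\lambda\ge z_0\ge q$. Then $r^{2\delta(a)}|G|^{p-1}$ is bounded in $L^\lambda(\Omega)$. H\"older's inequality gives $\|r^{\delta(a)}|G|^{p-1}W\|_{L^{a'}(\Omega)}\ls\|r^{-\delta(a)}W\|_{L^a}$.
\end{proof}

\begin{lemma}\label{L:ell}
Let $W=W[f,g,F]$, where $F\in X'$ and $|F|\le|G|^p$. Then
\[
\|W\|_Z\ls\|G\|_Z^p+\sum_{i\le N}\|\partial_t^iW\|_{L^q}.
\]
\end{lemma}

\begin{proof}
We use the heat kernel bound
\[
0\le e^{-\tau L}(x,x')\ls\tau^{-\frac n2}\Big(1+\frac{\sqrt\tau}r\Big)^\sigma\Big(1+\frac{\sqrt\tau}{r'}\Big)^\sigma e^{-\frac{|x-x'|^2}{C\tau}}.
\]
For $V\ge0$ it follows by comparison with $e^{\tau\Delta}$. For $-(n-2)^2/4\le V<0$ it is due to Liskevich--Sobol and Milman--Semenov; see \cite[Theorem 2.1]{KMVZZ}. Let $P_\tau$ be the operator on $\R^{1+n}$ whose kernel is the right side times $\tau^{-1/2}e^{-(t-t')^2/(C\tau)}$. For large $C$, the kernel of $\partial_t^ie^{\tau(\partial_t^2-L)}$ is dominated by a multiple of that of $\tau^{-i/2}P_\tau$. We claim that
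\begin{equation}\label{heat}
\|P_\tau h\|_Z\ls\tau^{\frac12(\beta-\frac{n+1}b)}\|h\|_{L^b}\quad(q'\le b\le z),\qquad
\|P_\tau r^{-p\beta}\|_Z\ls\tau^{-\frac{(p-1)\beta}2},
\end{equation}
the latter for $n\ge3$. By scaling we may take $\tau=1$. Since $\sigma b'\le\sigma q<n$, the Gaussian convolution of $(1+r^{-\sigma})|h|$ is bounded in $L^b\cap L^\infty$. Multiplication by $1+r^{-\sigma}$ maps this space to $Z$, because $\sigma<\beta$. Likewise, \eqref{beta} gives $P_1r^{-p\beta}\ls(1+r^{-\sigma})(1+r)^{-p\beta}\ls r^{-\beta}$. This proves \eqref{heat}.

Put $R=(1-\partial_t^2+L)^{-1}$ and $B=(1-2\partial_t^2)R$. The equation $\partial_t^2W+LW=F$ means $W=RF+BW$. Hence
\begin{equation}\label{iter}
W=\sum_{i<N}B^iRF+B^NW,\qquad R^{i+1}=\frac1{i!}\int_0^\infty\tau^ie^{-\tau}e^{\tau(\partial_t^2-L)}\,d\tau .
\end{equation}
For $F\in\mathcal F$ this follows from the spectral theorem. It extends to $F\in X'$, in the sense of distributions on $\{r>0\}$, by \eqref{str}. Indeed, $B^iR$ and $B^N$ send a test function to a function bounded by $C(1+r^{-\sigma})e^{-c|(t,x)|}$, which lies in $X\cap L^{q'}$.

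We expand $B^NW=(1-2\partial_t^2)^NR^NW$. In each term we put at most $N$ derivatives on $W$ and at most $N$ on the kernel. Then \eqref{iter} gives
\[
|W|\ls\int_0^\infty e^{-\frac\tau2}P_\tau\Big(|G|^p+\tau^{\frac N2-1}\sum_{i\le N}|\partial_t^iW|\Big)\,d\tau .
\]
We apply \eqref{heat} with $b=z/p$ and with $b=q$. The resulting powers of $\tau$ are $-\frac12(p-1)\beta$ and $\frac12(N+\beta-\frac d2)-1$. Both exceed $-1$ by \eqref{beta}.
\end{proof}

\subsection{Global existence}

\Part{1}{Time derivatives of the solution}
Suppose that $(f,g)$ and $(g,Lf)$ lie in $\mathcal E$, that $F,\partial_tF\in X'$, and that $F(0)\in L^2$. Let $f,g,F(0)$ be supported in $r\le1$. Then
\begin{equation}\label{diff}
W[f,g,F](0)=f,\qquad \partial_tW[f,g,F]=W[g,F(0)-Lf,\partial_tF].
\end{equation}
This is clear from the spectral theorem when $F$ is $F(0)$ times a cutoff in $t$. After subtracting such a term we may assume $f=g=F(0)=0$. Then $\partial_t(1_{\pm t>0}F)=1_{\pm t>0}\partial_tF$, and \eqref{diff} follows because $E$ commutes with time translations.

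Put $f_0=\eps U_0$ and $f_1=\eps U_1$. For $0\le i<N$ define
\[
f_{i+2}=-Lf_i+\partial_t^i\Big|\sum_{l\le i}\frac{t^l}{l!}f_l\Big|^p\,\Big|_{t=0}.
\]
The function $y\mapsto|y|^p$ lies in $W^{N,\infty}_{loc}$. By induction, $f_i$ is $O(\eps)$ in $W^{N+2-i,\infty}$ and is supported in $\operatorname{supp}(U_0,U_1)$, for $i\le N+1$.

\Part{2}{The contraction}
Let $\mathcal B$ be the set of functions $U$ which vanish for $r>1+|t|$ and satisfy
\[
\partial_t^iU(0)=f_i\quad(i<N),\qquad \|U\|_Z+\sum_{i\le N}\|\partial_t^iU\|_X\le C_0\eps .
\]
For large $C_0$ it contains $\sum_{i<N}f_it^i/i!$ times a cutoff in $t$. By weak compactness, it is complete for the metric of $X$.

Let $\mathcal M$ be the Hardy--Littlewood maximal operator in $t$. It is bounded on $X$ and on $Z$. For $0\le l<i$ and $h>0$ we have $|\partial_t^lU|\ls h^{-l}\mathcal MU+h^{i-l}\mathcal M\partial_t^iU$. Optimizing in $h$ gives the inequality
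\[
|\partial_t^lU|\ls(\mathcal MU)^{1-l/i}(\mathcal M\partial_t^iU)^{l/i}
\]
of \cite{MS}. By the chain rule,
\[
\big|\partial_t^i|U|^p\big|\ls(\mathcal MU)^{p-1}\mathcal M\partial_t^iU,\qquad 0\le i\le N .
\]
For $U\in\mathcal B$, Lemma \ref{L:prod} therefore gives $\|\partial_t^i|U|^p\|_{X'}\ls(C_0\eps)^p$.

Put $\mathcal NU=W[f_0,f_1,|U|^p]$. By \eqref{diff} we have $\partial_t^i\mathcal NU=W[f_i,f_{i+1},\partial_t^i|U|^p]$ for $i\le N$, and $\mathcal NU$ has the required traces. By \eqref{str} and Lemmas \ref{L:prod} and \ref{L:ell},
\begin{gather*}
\|\mathcal NU\|_Z+\sum_{i\le N}\|\partial_t^i\mathcal NU\|_X\ls\eps+(C_0\eps)^p,\\
\|\mathcal NU-\mathcal N\tilde U\|_X\ls(C_0\eps)^{p-1}\|U-\tilde U\|_X .
\end{gather*}
So $\mathcal N$ is a contraction of $\mathcal B$ when $C_0$ is large and $\eps$ is small. Its fixed point is a global weak solution. This proves Theorem \ref{T2}(i).

\section{Upper bounds of the lifespan}\label{S5}

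Fix a smooth function $\eta$ which equals $1$ on $(-\infty,\frac12]$, equals $0$ on $[1,\infty)$, and has $\eta'<0$ in between. Put $\eta_T(t)=\eta(t/T)^{2p'}$, so that $T|\eta_T'|+T^2|\eta_T''|\ls\eta_T^{1/p}$. For radial $\psi$ we have
\[
(-\Delta+Vr^{-2})(w\psi)=-w\Delta_A\psi,\qquad \Delta_A:=\partial_r^2+\tfrac{2m}r\partial_r .
\]
For smooth $h$ and $\theta\ne\pm1$ we also have
\begin{equation}\label{plane}
(\partial_t^2-\Delta_A)\big[h(t+r\theta)\big]\,|1-\theta^2|^{m-1}=\pm r^{-1}\partial_\theta\big[h'(t+r\theta)|1-\theta^2|^m\big],
\end{equation}
where the sign is that of $1-\theta^2$. Below, $T<T_\eps$, and $U$ is a weak solution on an interval longer than $[0,T]$.

\subsection{Proof of Theorem \ref{T1}(ii)}

\Part{1}{The test functions}
Fix a large $\lambda\ge2$, and let $T\ge\lambda$. For $h$ smooth, nonnegative and nonincreasing on $(0,4T]$, put
\[
\psi(t,r)=\int_{-1}^1h(t+\lambda+r\theta)(1-\theta^2)^{m-1}d\theta .
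\]
This function is smooth and even in $r$, and $\partial_t^2\psi=\Delta_A\psi$ by \eqref{plane}. After a cutoff away from the support of $U$, we may use $w\psi\eta_T$ in \eqref{weak}. Put
\begin{gather*}
G(T)=\int_{T/2}^T\!\int|U|^pw\eta_T\,dxdt,\qquad C_h=\int w(U_1\psi-U_0\psi_t)|_{t=0}\,dx,\\
N_h=\sup_{T/2\le t\le T}\Big(\frac1T\int_0^{t+1}(\psi+T|\psi_t|)^{p'}dr\Big)^{\frac1{p'}}.
\end{gather*}
We have $w\,dx=r^{m+d/2}drd\omega$ and $(m+\frac d2+2)/p'-2=h_F/p$. So H\"older's inequality gives
\[
\eps C_h+\iint|U|^pw\psi\eta_T=\iint Uw(\eta_T''\psi+2\eta_T'\psi_t)\ls N_h\big(T^{h_F}G(T)\big)^{\frac1p}.
\]
If $\max(t,\lambda)\le T'\le T$ and $r\le t+1$, then $\psi\gtrsim h(4T')$ and $\eta_{T'}\le\eta_T$. When $C_h\ge0$, Fubini's theorem therefore yields
\begin{equation}\label{test}
\eps C_h+h(4T)G(T)+\int_\lambda^Th(4T')G(T')\frac{dT'}{T'}\ls N_h\big(T^{h_F}G(T)\big)^{\frac1p}.
\end{equation}
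We use four functions $h$:
\[
\begin{array}{llll}
\text{(a)}&h=1,&C_h\gtrsim1,&N_h\ls1;\\
\text{(b)}&h=s^{-m},&C_h\gtrsim1,&N_h\ls T^{\frac1p-m};\\
\text{(c)}&h=s^{\frac1p-m}\quad(p>p_d),&C_h\gtrsim1,&N_h\ls T^{\frac1p-m}(\ln T)^{\frac1{p'}};\\
\text{(d)}&h=\ln(4T/s)\quad(p=p_d),&C_h\gtrsim\ln T,&N_h\ls(\ln T)^{\frac1{p'}}.
\end{array}
\]
The bounds for $C_h$ hold for large $\lambda$, because $C_h=c\,h(\lambda)\big(\int wU_1\,dx+O(\lambda^{-1})\big)$ with $c>0$.

To bound $N_h$ in cases (b), (c), (d), note that $h+T|h'|\ls Ts^{-\beta-1}$ on $(0,4T]$. Here $\beta=m$ in (b), and $\beta=m-\frac1p$ in (c) and (d). With $z=(t+\lambda-r)/T\in[\frac1T,2]$, we get
\[
\psi+T|\psi_t|\ls T^{-\beta}\int_0^1(z+y)^{-\beta-1}y^{m-1}dy\ls T^{-\beta}z^{m-1-\beta}.
\]
Integration in $z$ gives the stated bounds.

\Part{2}{$p<p_c$}
For any $p$, the choice (a) in \eqref{test} gives $G(T)\ls T^{h_F/(p-1)}$. The choices (a), (b) and (d) give, respectively,
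\begin{equation}\label{low}
G(T)\gtrsim\eps^pT^{-h_F},\qquad G(T)\gtrsim\eps^pT^{pm-1-h_F},\qquad G(T)\gtrsim\eps^pT^{-h_F}\ln T,
\end{equation}
the last one for $p=p_d$. With \eqref{alg} we conclude that
\[
\eps^{p-1}\ls T^{h_F},\qquad \eps^{p(p-1)}\ls T^{h_S/2},\qquad (\eps^p\ln T)^{p-1}\ls T^{ph_F},
\]
respectively. These give the three upper bounds in \eqref{sub}.

\Part{3}{$p=p_c$}
Put $\beta=(m-\frac1p)_+$, so that $h_F=(p-1)\beta$ by \eqref{alg}. Let $s=\ln(T/\lambda)$ and $y(s)=T^{-\beta}G(T)$. Suppose that $y$ is defined on $[0,S]$, where $S\ge1$.

If $p<p_d$, then by (a) the function $Y=\eps+\int_0^sy$ satisfies $Y'\gtrsim Y^p$. Hence $S\ls\eps^{1-p}$.

If $p>p_d$, then $y\gtrsim\eps^p$ by \eqref{low}. By (c), the function $Y=\int_0^sy$ satisfies $Y'\gtrsim S^{1-p}Y^p$. Integration over $[S/2,S]$ gives $S^{2-p}\ls Y(S/2)^{1-p}\ls(\eps^pS)^{1-p}$. Hence $S\ls\eps^{p(1-p)}$.

If $p=p_d$, then by (d) the function $Y=\eps s+\int_0^s(s-s')y(s')\,ds'$ satisfies $Y''\gtrsim S^{1-p}Y^p$. We multiply by $Y'>0$ and integrate, to get
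\[
(Y')^2\gtrsim S^{1-p}\big(Y^{p+1}-Y(S/2)^{p+1}\big)\qquad\text{on }[S/2,S].
\]
A second integration gives $S\ls(Y(S/2)/S)^{(1-p)/2}\ls\eps^{(1-p)/2}$. This completes the proof of Theorem \ref{T1}.

\subsection{Proof of Theorem \ref{T2}(ii)}
Here constants may depend on $T$. We use the singular solution
\[
\psi(t,r)=\int_1^\infty\eta_T(t+r\theta)(\theta^2-1)^{m-1}d\theta .
\]
By \eqref{plane}, $\partial_t^2\psi=\Delta_A\psi$ for $r>0$. We have $\psi=0$ for $t+r\ge T$, and $\psi>0>\psi_t$ for $t+r<T$. For $t\ge0$ and small $r$, we have $\psi\ls r^{2-A}$ if $A>2$, and $\psi\ls|\ln r|$ if $A=2$. In both cases H\"older's inequality gives
\[
|r\psi_r|^{p'}\psi^{1-p'}\ls\int_1^{T/r}(r\theta)^{p'}(\theta^2-1)^{m-1}d\theta\ls r^{2-A}.
\]
For large $R$ let $\chi(r)=\eta_R(-\ln r)$. Its derivatives are supported in $e^{-R}\le r\le e^{-R/2}$, and
\[
|r\chi'|\ls R^{-1}\chi^{\frac1p},\qquad |r^2\Delta_A\chi|\ls\big(R^{-2}+(A-2)R^{-1}\big)\chi^{\frac1p}.
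\]
We use $w\chi\psi$ in \eqref{weak}. The right side is $-\iint Uw(2\chi'\psi_r+\psi\Delta_A\chi)$, and Young's inequality absorbs $U$ into the nonlinear term. This leaves
\begin{align*}
\eps\int w\chi(U_1\psi-U_0\psi_t)|_{t=0}\,dx
&\ls\iint w(\chi\psi)^{1-p'}\big(|\chi'\psi_r|+\psi|\Delta_A\chi|\big)^{p'}dxdt\\
&\ls\big(R^{-p'}+R^{1-2p'}\big)\int_{e^{-R}}^1r^{\frac{n-A}2-\frac2{p-1}}\frac{dr}r .
\end{align*}
Since $p\ge p_*$, the last integral is at most $R$. So the right side tends to $0$ as $R\to\infty$. The integrand on the left is nonnegative, and Fatou's lemma shows that $U_0=U_1=0$ for $r<T$. As $T<T_\eps$ was arbitrary, Theorem \ref{T2}(ii) follows.

\end{document}
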